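\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\frkd}{\mathfrak d}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\frkq}{\mathfrak q}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathsf{id}}

\begin{document}

\title[Factorizable Lie bialgebras and the Cartan 3-form]
{Factorizable Lie bialgebras, quadratic Rota-Baxter Lie algebras and the Cartan 3-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lang and Sheng that factorizable Lie
bialgebras correspond bijectively to quadratic Rota-Baxter Lie algebras of
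nonzero weight. First we observe that the three terms of the classical
Yang-Baxter equation form a telescoping sum, whose value is the difference of
two pull-backs of the Cartan 3-form. Then we read off both directions of the
correspondence, and the Lie bialgebra axioms, using only the definitions.
Finally we apply the same formula to Manin triples.
\end{abstract}

\keywords{factorizable Lie bialgebra, quadratic Rota-Baxter Lie algebra,
classical Yang-Baxter equation, Cartan 3-form}
\subjclass[2020]{17B38, 17B62}

\maketitle
\tableofcontents

\section{Introduction}

Lie bialgebras were introduced by Drinfeld \cite{D} to describe Poisson Lie
groups infinitesimally. Many of them come from a solution $r\in\g\otimes\g$ of
the classical Yang-Baxter equation with invariant symmetric part. When this
symmetric part is nondegenerate, the Lie bialgebra is factorizable in the sense
of Reshetikhin and Semenov-Tian-Shansky \cite{RS}. Every $x\in\g$ then has a
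distinguished decomposition $x=x_+-x_-$, which underlies the solution of
integrable systems by factorization \cite{STS}.

Such decompositions also arise from Rota-Baxter operators. For a scalar
$\lambda$, a {\bf Rota-Baxter operator of weight $\lambda$} is an endomorphism
$B$ of the vector space $\g$ with
\begin{equation}\label{eq:RB}
[Bx,By]=B\big([Bx,y]+[x,By]+\lambda[x,y]\big),\quad\forall x,y\in\g.
\end{equation}
Operator forms of the classical Yang-Baxter equation go back to Belavin and
Drinfeld \cite{BD} and to Semenov-Tian-Shansky \cite{STS}; see also \cite{K}.
Goncharov \cite{G1,G2} related its non-skew-symmetric solutions to
\eqref{eq:RB} on simple and on quadratic Lie algebras. Lang and Sheng
\cite[Theorems 2.5 and 2.10]{LS} proved that factorizable Lie bialgebras are in
bijection with quadratic Rota-Baxter Lie algebras of nonzero weight. Their
theorem has since been carried over to Leibniz algebras \cite{BLST} and Lie
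conformal algebras \cite{XBH}, among others.

The proof in \cite{LS} treats the two directions separately. Each rests on a
criterion quoted from \cite{K,RS}, which expresses the Yang-Baxter equation
through a Lie bracket on $\g^*$ and two homomorphisms $\g^*\to\g$. The shortest
earlier proof that we know is Goncharov's (\cite[Proposition 1]{G2},
\cite[Theorem 1]{G3}). It converts the three terms of the equation, one at a
time, into expressions in an operator and its adjoint, and it takes the Lie
bialgebra axioms from the general theory.

The purpose of this paper is to prove the whole theorem from one cancellation.
Let $\omega$ be the Cartan 3-form of the invariant form determined by $r$.
Evaluated on $x\otimes y\otimes z$, the three terms of the Yang-Baxter equation
are
\[
\omega(x,y_-,z_-),\qquad \omega(x_+,y,z_-),\qquad \omega(x_+,y_+,z).
\]
These are the increments of $\omega$ when its arguments are changed from $-$ to
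$+$ one after another. So the equation says that
\[
\omega(x_+,y_+,z_+)=\omega(x_-,y_-,z_-),
\]
and the Rota-Baxter identity says the same. The proof takes about a page, works
over any field and quotes no theorem. Remark \ref{rmk:compare} compares it with
the earlier ones and credits its ingredients.

Section \ref{sec:fac} contains the definitions and the proof of the
correspondence (Theorem \ref{thm:main}). Section \ref{sec:manin}, which is not
needed for that proof, applies the formula to Manin triples
(Proposition \ref{pro:manin}).

\section{Factorizable Lie bialgebras and quadratic Rota-Baxter Lie algebras}
\label{sec:fac}

In this section, we recall the two structures and prove that they determine
each other. Throughout, $\g$ is a finite-dimensional Lie algebra over an
arbitrary field.

\subsection{Preliminaries on the two structures}

We use the conventions of \cite{LS}, and write $x\cdot t$ for the adjoint
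action of $x\in\g$ on a tensor $t$. A {\bf Lie bialgebra} $(\g,\g^*)$ is given
by a Lie bracket on $\g^*$ whose transpose $\Delta:\g\to\g\otimes\g$ is a
cocycle, that is, $\Delta[x,y]=x\cdot\Delta(y)-y\cdot\Delta(x)$.

To a tensor $r=\sum_i a_i\otimes b_i\in\g\otimes\g$ we attach the maps
$r_+,r_-,I:\g^*\to\g$ given by
\[
r_+\xi=\sum_i\langle\xi,a_i\rangle b_i,\qquad
r_-\xi=-\sum_i\langle\xi,b_i\rangle a_i,\qquad I=r_+-r_-,
\]
the bracket
\[
[\xi,\eta]_r=\ad^*_{r_+\xi}\eta-\ad^*_{r_-\eta}\xi,\quad\forall\xi,\eta\in\g^*,
\]
and the tensor $C(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$, namely
\begin{equation}\label{eq:C}
C(r)=\sum_{i,j}\Big([a_i,a_j]\otimes b_i\otimes b_j
+a_i\otimes[b_i,a_j]\otimes b_j+a_i\otimes a_j\otimes[b_i,b_j]\Big).
\end{equation}
The {\bf classical Yang-Baxter equation} is $C(r)=0$. The map $I$ is
contraction with the symmetric tensor $r+\sigma(r)$, where $\sigma$ exchanges
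the two factors. Thus $I^*=I$, and $r+\sigma(r)$ is invariant exactly when $I$
is a map of $\g$-modules. We write $\g^*_r$ for $(\g^*,[\cdot,\cdot]_r)$.

\begin{defi}[\cite{RS}]
The tensor $r$ is {\bf factorizable} if $C(r)=0$, $r+\sigma(r)$ is invariant
and $I$ is invertible. The pair $(\g,\g_r^*)$, with $r$ as part of the data, is
then a {\bf factorizable Lie bialgebra}.
\end{defi}

We do not assume that this pair satisfies the Lie bialgebra axioms. That will
come out of the proof.

A nondegenerate symmetric bilinear form $S$ on $\g$ is equivalent to an
isomorphism $I_S:\g^*\to\g$ with $I_S^*=I_S$, through
$S(x,y)=\langle I_S^{-1}x,y\rangle$. The form is {\bf invariant} if
$S([x,y],z)=-S(y,[x,z])$. This says that $I_S^{-1}$, or equivalently $I_S$, is
a map of $\g$-modules. In that case $(\g,S)$ is a {\bf quadratic Lie algebra},
and its {\bf Cartan 3-form}
\[
\omega(x,y,z)=S([x,y],z)
\]
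is skew-symmetric in all three arguments.

\begin{defi}[\cite{LS}]
A {\bf quadratic Rota-Baxter Lie algebra of weight $\lambda$} consists of a
quadratic Lie algebra $(\g,S)$ and a linear map $B:\g\to\g$ satisfying
\eqref{eq:RB} and
\begin{equation}\label{eq:comp}
S(Bx,y)+S(x,By)+\lambda S(x,y)=0,\quad\forall x,y\in\g.
\end{equation}
\end{defi}

\subsection{The correspondence and a telescoping sum}

\begin{thm}[\cite{LS}]\label{thm:main}
Let $\lambda\neq0$.
\begin{itemize}
\item[\rm(i)] If $r$ is factorizable, then
\[
B=\lambda\, r_-\circ I^{-1},\qquad S(x,y)=\langle I^{-1}x,y\rangle
\]
make $(\g,B,S)$ a quadratic Rota-Baxter Lie algebra of weight $\lambda$.
\item[\rm(ii)] If $(\g,B,S)$ is a quadratic Rota-Baxter Lie algebra of weight
$\lambda$, then the tensor $r$ with
\[
r_+=\lambda^{-1}(B+\lambda\id)\circ I_S
\]
is factorizable, and $(\g,\g^*_r)$ is a Lie bialgebra.
\end{itemize}
The two constructions are inverse to each other.
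\end{thm}

Part (i) also holds for $\lambda=0$, trivially, since then $B=0$.

\begin{proof}
\emph{Step 1. The linear conditions.}
Fix an invariant nondegenerate symmetric form $S$, and identify $\g^*$ with
$\g$ by $I_S$. The pairing becomes $S$, and $\ad^*$ becomes $\ad$. For any
tensor $r$, write $x_\pm=r_\pm x$, so that
\begin{equation}\label{eq:pm}
x_+=\sum_iS(a_i,x)b_i,\qquad x_-=-\sum_iS(b_i,x)a_i,\qquad
S(x_+,y)=-S(x,y_-).
\end{equation}
The rule $Bx=\lambda x_-$ is a bijection between tensors $r$ and linear maps
$B$. By \eqref{eq:pm}, the left side of \eqref{eq:comp} is
$\lambda S(x_--x_++x,\,y)$. Hence \eqref{eq:comp} holds if and only if
\begin{equation}\label{eq:split}
x=x_+-x_-,\quad\forall x\in\g,
\end{equation}
that is, $I=I_S$. In that case $x_+=\lambda^{-1}(Bx+\lambda x)$.

Now let $S$ vary. We see that the formulas in (i) and (ii) are inverse
bijections between the tensors $r$ for which $I$ is an isomorphism of
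$\g$-modules, and the pairs $(B,S)$ with $(\g,S)$ quadratic and \eqref{eq:comp}
satisfied. Fix such an $r$ and its pair $(B,S)$. By \eqref{eq:split},
\begin{equation}\label{eq:br}
[x,y]_r=[x_+,y]+[x,y_-]=[x_+,y_+]-[x_-,y_-].
\end{equation}
The middle expression is $\lambda^{-1}([Bx,y]+[x,By]+\lambda[x,y])$, so the
Rota-Baxter identity \eqref{eq:RB}, divided by $\lambda^2$, reads
\begin{equation}\label{eq:RBpm}
[x_-,y_-]=([x,y]_r)_-.
\end{equation}

\emph{Step 2. The telescoping sum.}
Pair \eqref{eq:C} with $x\otimes y\otimes z$. By \eqref{eq:pm}, its three terms
give $S([y_-,z_-],x)$, $-S([x_+,z_-],y)$ and $S([x_+,y_+],z)$. Therefore
\begin{equation}\label{eq:key}
\begin{aligned}
\langle C(r),x\otimes y\otimes z\rangle
&=\omega(x,y_-,z_-)+\omega(x_+,y,z_-)+\omega(x_+,y_+,z)\\
&=\omega(x_+,y_+,z_+)-\omega(x_-,y_-,z_-)
  &&\text{by \eqref{eq:split}}\\
&=S\big([x_-,y_-]_+-[x_+,y_+]_-,\,z\big)
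  &&\text{by \eqref{eq:pm}}\\
&=S\big([x_-,y_-]-([x,y]_r)_-,\,z\big)
  &&\text{by \eqref{eq:split}, \eqref{eq:br}.}
\end{aligned}
\end{equation}
In the second line, the mixed terms $\omega(x_+,y_-,z_-)$ and
$\omega(x_+,y_+,z_-)$ have cancelled. As $S$ is nondegenerate, $C(r)=0$ if and
only if \eqref{eq:RBpm} holds. So the bijection of Step 1 matches factorizable
tensors with quadratic Rota-Baxter Lie algebras of weight $\lambda$.

\emph{Step 3. The Lie bialgebra axioms.}
Adding \eqref{eq:br} to \eqref{eq:RBpm} gives $([x,y]_r)_+=[x_+,y_+]$. So the
map $x\mapsto(x_+,x_-)$, which is injective by \eqref{eq:split}, carries
$[\cdot,\cdot]_r$ to the bracket of the direct sum $\g\oplus\g$. Hence $\g_r^*$
is a Lie algebra. Finally, by the definition of its bracket,
\[
\langle x,[\xi,\eta]_r\rangle
=\langle\eta,[x,r_+\xi]\rangle-\langle\xi,[x,r_-\eta]\rangle
=\langle x\cdot r,\xi\otimes\eta\rangle .
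\]
Thus $\Delta(x)=x\cdot r$, and
$\Delta[x,y]=x\cdot(y\cdot r)-y\cdot(x\cdot r)=x\cdot\Delta(y)-y\cdot\Delta(x)$.
\end{proof}

\begin{rmk}\label{rmk:compare}
Several ingredients above are classical. The notation $x_\pm$ and the embedding
into $\g\oplus\g$ are due to Semenov-Tian-Shansky \cite{STS}. The evaluation of
the three terms of $C(r)$ is standard \cite{K}. The two-term equation
$[x_-,y_-]_+=[x_+,y_+]_-$ is, up to conventions, the operator equation of
Belavin and Drinfeld \cite{BD}; see also \cite{ES}. The equality of the two
ends of \eqref{eq:key} is essentially \cite[Proposition 1]{G2}. Our
contribution is the telescoping step and the proof organized around it. We have
not seen this step used for the theorem, although it is elementary enough to be
folklore.

Compared with \cite{LS}, one identity gives both directions. The criterion
\cite[Theorem 2.2]{LS} and the facts about the descendent Lie algebra are no
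longer needed. Compared with \cite{G2,G3}, the three terms cancel against each
other instead of being converted separately, the computation with the centroid
disappears, and the Jacobi identity on $\g^*$ is inherited from $\g\oplus\g$
instead of being quoted from the theory of coboundary Lie bialgebras.
Goncharov's contraction is itself only a few lines long, and Step 2 taken alone
is not shorter than it. The saving is in the complete statement, proved from
the definitions. His theorem also allows a degenerate symmetric part, which we
do not consider.
\end{rmk}

\section{Manin triples and the Cartan 3-form}\label{sec:manin}

In this section, we use a feature of \eqref{eq:key} that the operator equations
hide: its second line treats $x$, $y$ and $z$ alike. This replaces some further
computations in \cite{LS}.

\begin{cor}\label{cor:skew}
Let $(\g,S)$ be a quadratic Lie algebra and let $B$ satisfy \eqref{eq:comp}.
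Then
\[
\Theta_B(x,y,z):=S\big([Bx,By]-B([Bx,y]+[x,By]+\lambda[x,y]),\,z\big)
\]
is skew-symmetric in all three arguments. If $\lambda\ne0$, then $B$ is a
Rota-Baxter operator of weight $\lambda$ if and only if $B$ and $B+\lambda\id$
pull $\omega$ back to the same 3-form.
\end{cor}

\begin{proof}
For $\lambda\neq0$, multiplying \eqref{eq:key} by $\lambda^3$ gives
\[
\lambda\,\Theta_B(x,y,z)
=\omega(Bx+\lambda x,By+\lambda y,Bz+\lambda z)-\omega(Bx,By,Bz).
\]
For $\lambda=0$, condition \eqref{eq:comp} gives
$\Theta_B(x,y,z)=\omega(Bx,By,z)+\omega(Bx,y,Bz)+\omega(x,By,Bz)$.
Both expressions are skew-symmetric, and the first gives the criterion.
\end{proof}

Recall that a {\bf Manin triple} is a quadratic Lie algebra $(\frkd,S)$ with a
vector space decomposition $\frkd=\frkp\oplus\frkq$ into isotropic subalgebras.

\begin{ex}
Given a Manin triple, decompose $x=x_+-x_-$ with $x_+\in\frkp$ and
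$x_-\in\frkq$. These are the maps \eqref{eq:pm} of $r=\sum_i f_i\otimes e_i$,
where $\{e_i\}$ is a basis of $\frkp$ and $\{f_i\}$ is the dual basis of
$\frkq$. The form $\omega$ vanishes on every isotropic subalgebra, so both
terms in the second line of \eqref{eq:key} are zero. This recovers the
classical fact that the Drinfeld double is factorizable \cite{RS}.
\end{ex}

\begin{pro}\label{pro:manin}
Let $\frkd=\frkp\oplus\frkq$ be a Manin triple, and let $\lambda$ be any
scalar. Suppose that $\mathcal B:\frkd\to\frkd$ is linear, preserves $\frkp$
and $\frkq$, and satisfies \eqref{eq:comp}. Then $\mathcal B$ is a Rota-Baxter
operator of weight $\lambda$ if and only if its restrictions to $\frkp$ and
$\frkq$ are.
\end{pro}

\begin{proof}
Necessity is clear. For sufficiency, it is enough to show that
$\Theta_{\mathcal B}$ vanishes on triples from $\frkp\cup\frkq$. Two members of
such a triple lie in the same summand. By Corollary \ref{cor:skew} we may move
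them to the first two places, and then $\Theta_{\mathcal B}$ vanishes by
hypothesis.
\end{proof}

On the double $\g\oplus\g^*$ of a Lie bialgebra, the operators that preserve
both summands and satisfy \eqref{eq:comp} are those of the form
$B\oplus(-\lambda\id-B^*)$. So Proposition \ref{pro:manin} recovers the
correspondence of \cite[Section 4]{LS} between Rota-Baxter Lie bialgebras and
Manin triples of Rota-Baxter Lie algebras, without using representations or
matched pairs of Rota-Baxter Lie algebras.

\begin{thebibliography}{BLST}

\bibitem[BLST]{BLST} C. Bai, G. Liu, Y. Sheng and R. Tang, Quasi-triangular,
factorizable Leibniz bialgebras and relative Rota-Baxter operators,
arXiv:2410.03089.

\bibitem[BD]{BD} A. A. Belavin and V. G. Drinfeld, Triangle equations and
simple Lie algebras, \emph{Soviet Sci. Rev. Sect. C} {\bf 4} (1984), 93--165.

\bibitem[D]{D} V. G. Drinfeld, Hamiltonian structures on Lie groups, Lie
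bialgebras and the geometric meaning of the classical Yang-Baxter equations,
\emph{Soviet Math. Dokl.} {\bf 27} (1983), 68--71.

\bibitem[ES]{ES} P. Etingof and O. Schiffmann, \emph{Lectures on Quantum
Groups}, International Press, 1998.

\bibitem[G1]{G1} M. E. Goncharov, On Rota-Baxter operators of non-zero weight
arisen from the solutions of the classical Yang-Baxter equation,
\emph{Sib. Electron. Math. Rep.} {\bf 14} (2017), 1533--1544.

\bibitem[G2]{G2} M. E. Goncharov, Rota-Baxter operators and non-skew-symmetric
solutions of the classical Yang-Baxter equation on quadratic Lie algebras,
arXiv:1909.11312.

\bibitem[G3]{G3} M. E. Goncharov, Rota-Baxter operators of non-scalar weights,
connections with coboundary Lie bialgebra structures, arXiv:2403.13697.

\bibitem[K]{K} Y. Kosmann-Schwarzbach, Lie bialgebras, Poisson Lie groups and
dressing transformations, in: \emph{Integrability of Nonlinear Systems},
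Lecture Notes in Phys. {\bf 495}, Springer, 1997, 104--170.

\bibitem[LS]{LS} H. Lang and Y. Sheng, Factorizable Lie bialgebras, quadratic
Rota-Baxter Lie algebras and Rota-Baxter Lie bialgebras, arXiv:2112.07902.

\bibitem[RS]{RS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, Quantum
$R$-matrices and factorization problems, \emph{J. Geom. Phys.} {\bf 5} (1988),
533--550.

\bibitem[STS]{STS} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?
\emph{Funct. Anal. Appl.} {\bf 17} (1983), 259--272.

\bibitem[XBH]{XBH} Z. Xu, C. Bai and Y. Hong, Factorizable Lie conformal
bialgebras, quadratic Rota-Baxter Lie conformal algebras and some induced
structures, arXiv:2609.28011.

\end{thebibliography}

\end{document}
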